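\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Wilson loop diagrams tile the fibrewise dual of the amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilson loop diagrams and the amplituhedron describe the same integrands of planar $N=4$ SYM theory, but the diagrams are known not to tile the amplituhedron. We show that they tile a dual of it, for every number of particles, every helicity and every loop order. Projection from a positive reference twistor fibres the amplituhedron in convex polytopes. The polar polytopes form a space which is tiled, without signs or overlaps, by one region for each Feynman diagram. Each region is parametrized by the positive parameters of its diagram and carries its integrand. At tree level, the $3k$-dimensional positroid cells of the diagrams give exactly the vertices of the generic fibres, so the amplituhedron is their fibrewise convex hull. The proof identifies Wilson loop diagrams with pointed pseudo-triangulations of a simple polygon.
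\end{abstract}

\section{Introduction}

The integrands of planar $N=4$ SYM theory have two well known descriptions in momentum twistor space. In the first, the N$^k$MHV integrand at $L$ loops is a sum of planar Feynman diagrams for a holomorphic Wilson loop \cite{MS,BMS}. Each diagram depends on an auxiliary reference twistor $Z_*$. In the second, the integrand is the volume form of the amplituhedron \cite{AT}. The terms of the BCFW recursion tile the amplituhedron; this was proved at tree level by Even-Zohar, Lakrec and Tessler \cite{ELT} and at all loop orders by Galashin \cite{Gal1,Gal2}. Physical arguments show that the two descriptions agree \cite{BS}. This paper concerns the geometry behind that agreement.

At tree level the diagrams have a rich geometry of their own. Agarwala and Marin-Amat \cite{AMA} attached a positroid cell $\Sigma(W)$ to each admissible diagram $W$. Marcott \cite{Mar} and Agarwala, Fryer and Yeats \cite{AFY2} proved that this cell has dimension $3k$. The latter authors also read the denominator of the integrand from its Grassmann necklace. Agarwala and Marcott \cite{AMpoles} showed that the spurious poles cancel on boundaries of these cells.

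It has been much harder to relate this geometry to the amplituhedron. The cells have dimension $3k$, while the amplituhedron has dimension $4k$. Different diagrams can give the same cell \cite{AFY1}. The $4k$-dimensional space parametrized by the diagrams need not be orientable \cite{AMorient}. Most decisively, Heslop and Stewart \cite{HS} showed that beyond NMHV no choice of regions for the diagrams glues along the spurious boundaries, so the diagrams tile neither the amplituhedron nor any replacement for it in the same Grassmannian. Finding the geometric connection between the two objects is posed as an open problem in the introduction of \cite{AFY2}.

In this paper we give that connection, for all $n$, $k$ and $L$. Choose $Z_*$ so that appending it to the external data preserves positivity, and project the amplituhedron from $Z_*$. We prove the following.
\begin{itemize}
\item The generic fibre is a convex polytope of dimension $k+2L$ (Proposition~\ref{prop fibre}). Its polar polytope is triangulated by Wilson loop diagrams. The vertices of each simplex are the reference twistor and the $k+2L$ propagators of one diagram (Theorem~\ref{thm triangulation}).
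\item Together, the polar polytopes form a space of dimension $4(k+L)$, which we call the fibrewise dual amplituhedron. It is tiled by the diagrams with nonzero integrand, each used exactly once. Up to sets of lower dimension, the tile of a diagram is its whole positive parameter space, whose canonical form is the Feynman integrand (Theorem~\ref{thm tiling}).
\item At tree level the base is the $m=3$ amplituhedron, and the cells $\Sigma(W)$ give exactly the vertices of the fibres (Theorem~\ref{thm tree}). This accounts both for the dimension $3k$ and for the repeated cells.
\end{itemize}
In particular, the obstruction of \cite{HS} disappears after dualizing the fibres, and the Feynman expansion becomes a tiling in the same sense as the BCFW expansion.

The key observation is that a point of the base is a simple polygon in the plane with $L$ points inside it, and that the inequalities of the amplituhedron say that an infinitesimal motion of this figure is expansive. We can then use the polytope of pointed pseudo-triangulations of Rote, Santos and Streinu \cite{RSS}, which grew out of Streinu's work \cite{Str}. The link with total positivity comes from counting zeros in the faces of a diagram. This count is in the spirit of the proof of Tutte's theorem in \cite{GGT}, and our count of convex corners follows \cite{Haas}.

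Several earlier ideas are close to ours. Reading amplitudes as volumes of dual polytopes goes back to Hodges \cite{Hod}. Other fibrations connected with the amplituhedron are used in \cite{MMP,FGLS}, and its convexity is studied in \cite{MP}. Pseudo-triangulations also appear in Galashin's proof of the BCFW tiling \cite{Gal2}. Our dual is taken only along the fibres. It is not the conjectural dual amplituhedron of \cite{AHT,ABL}, and we do not prove the positivity conjecture of \cite{AHT}.

\subsection{Roadmap}

Section~\ref{sec background} recalls the amplituhedron, the diagrams and their integrands, and the results we need on expansive motions. Section~\ref{sec fibres} describes the base and the fibres of the projection from $Z_*$. Section~\ref{sec positive} shows that a diagram is drawn as a pointed pseudo-triangulation exactly when its parameters are positive (Propositions~\ref{prop ppt to positive} and \ref{prop positive to ppt}). Section~\ref{sec tiling} proves the tiling theorem and then specializes to the positroid cells of tree level diagrams.

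\section{Background}\label{sec background}

Throughout, $k,L\geq 0$, $n\geq k+4$, and $d=k+2L\geq 1$.

\subsection{The amplituhedron}

A matrix is {\bf positive} if all its maximal minors are positive. Fix a positive $n\times(k+4)$ matrix $Z$ with rows $Z_1,\dots,Z_n$, and put $Z_{n+1}=(-1)^{k-1}Z_1$. The same sign convention applies to every sequence indexed by the rows of $Z$. The {\bf tree amplituhedron} is
\[\cA=\{CZ\ |\ C\in\Gr_{\geq0}(k,n)\}\subseteq\Gr(k,k+4).\]
For $Y=CZ$ and cyclically non-consecutive $i\neq j$, the Cauchy--Binet formula gives
\begin{equation}\label{eq CB}
\langle Y\,i\,i{+}1\,j\,j{+}1\rangle=\sum_J\Delta_J(C)\det(Z_J,Z_i,Z_{i+1},Z_j,Z_{j+1}).
\end{equation}
The determinant on the right is positive if $J$ avoids $i,i+1,j,j+1$ modulo $n$, and is zero otherwise. We use the following consequence of the description of the boundary of $\cA$.

\begin{thm}\label{thm ELT}\cite[Section 8]{ELT}
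A point of $\cA$ at which all the brackets \eqref{eq CB} are nonzero is an interior point of $\cA$.
\end{thm}

We work with $n$ {\bf boundary sites} $1,\dots,n$ and $L$ labelled {\bf loop sites} $\alpha$. Two distinct sites are {\bf non-consecutive} unless they are the boundary sites $i,i+1$ modulo $n$. Given $Y\in\cA$, orient $\R^{k+4}/Y$ by the bracket, write $z_i$ for the image of $Z_i$, and let $\ell_i$ be the oriented plane spanned by $z_i,z_{i+1}$. The bracket $\langle\ell\,\ell'\rangle$ of two oriented planes is the determinant of their positive bases.

\begin{dfn}\label{def amplituhedron}
The {\bf open $L$-loop amplituhedron} $\cA_L^\circ$ consists of a point $Y\in\cA$ and an oriented plane $\ell_\alpha\subset\R^{k+4}/Y$ for each loop site, such that the following hold.
\begin{enumerate}
\item We have $\langle\ell_x\ell_y\rangle>0$ for all non-consecutive sites $x,y$.
\item For each $\alpha$, the images of $z_1,\dots,z_{n+1}$ modulo $\ell_\alpha$ turn through a total angle of $(k+3)\pi$.
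\end{enumerate}
\end{dfn}

This is the sign flip description of \cite{AHTT}; see \cite{Gal2} for its relation to the original definition. The set $\cA_0^\circ$ contains the image of $\Gr_{>0}(k,n)$, so it is dense in $\cA$.

A {\bf positive reference twistor} is a vector $Z_*$ such that $Z$ remains positive when $Z_*$ is appended as a last row. Any positive matrix can be extended in this way: take $Z_n-\delta Z_{n-1}+\delta^2Z_{n-2}-\cdots$ for small $\delta>0$. Fix such a $Z_*$, and a further row $Z'$ that can be appended after it. As in \eqref{eq CB},
\begin{equation}\label{eq outer}
\langle Y\,i\,i{+}1\,Z_*\,Z'\rangle>0\qquad\text{for all $Y\in\cA$ and all $i$.}
\end{equation}
In particular no $Y\in\cA$ contains $Z_*$. A bar denotes projection to $\R^{k+4}/Z_*\cong\R^{k+3}$. The matrix $\bar Z$ is positive in a suitable basis, as is the projection of $Z$ from both $Z_*$ and $Z'$.

For $f\in\R^n$ with no zero entries, let $N(f)$ be the number of sign changes in $f_1,\dots,f_{n+1}$. Our sign convention forces $N(f)\equiv k+1 \pmod 2$. In this notation the classical results of Gantmacher and Krein read as follows; see \cite{Karp}.

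\begin{thm}\label{thm GK}\
\begin{enumerate}
\item If $f$ lies in the column span of a positive $n\times r$ matrix, then $N(f)\leq r$.
\item Let $C\in\Gr(k,n)$, and suppose $C^\perp$ contains a vector with no zero entries. Then $C\in\Gr_{\geq0}(k,n)$ if and only if $N(f)\geq k+1$ for every such vector $f\in C^\perp$.
\end{enumerate}
\end{thm}

\subsection{Wilson loop diagrams}\label{sec WLD}

\begin{dfn}
A {\bf Wilson loop diagram} is a simple graph on the sites, embedded in a disc and taken up to isotopy. The boundary of the disc is the cycle $\Pi$ on $1,\dots,n$, numbered clockwise. Each loop site has degree at least two. There are $d$ edges outside $\Pi$, called {\bf propagators}. We write $G$ both for the diagram and for its set of propagators.
\end{dfn}

Order the edges at each site counterclockwise. At the boundary site $i$ this order begins with the edge to $i-1$ and ends with the edge to $i+1$. A {\bf corner} is a pair of successive edges at a site. Each corner belongs to a face inside the disc.

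A {\bf parameter} for $G$ assigns a vector $c_{e,x}\in\R^2$ to each end $x$ of each propagator $e$, modulo $GL_2^+$ at each loop site. At a boundary site, the first and last edges are given the fixed vectors $(1,0)$ and $(0,1)$. Forgetting orientations, a generic parameter is a point of $\prod_x\Gr(2,\deg x)$, which has dimension $4d-4L=4(k+L)$. This space carries the form
\begin{equation}\label{eq Omega}
\Omega(G)=\frac{\prod_{e\in G}\prod_{x\in e}\dd^2c_{e,x}}{\operatorname{vol}(GL_2)^L\ \prod_{\text{corners }(e,e')\text{ at }x}\det(c_{e,x},c_{e',x})},
\end{equation}
which is the product of the canonical forms of the positive Grassmannians $\Gr_{>0}(2,\deg x)$. It is invariant under rescaling the vectors $c_{e,x}$.

Identify $\R^2$ with $\ell_x$, using the basis $z_i,z_{i+1}$ at a boundary site. The Feynman rules \cite{MS,LM,HS} impose
\begin{equation}\label{eq Feynman}
z_*+c_{e,x}+c_{e,y}=0\quad\text{in }\R^{k+4}/Y\qquad\text{for each propagator }e=xy.
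\end{equation}
A generic point $(Y,(\ell_\alpha))$ determines a unique solution. The {\bf integrand} of $G$ is the pullback of $\Omega(G)$ under this map, taken up to sign. We call $G$ {\bf admissible} if its integrand is nonzero.

For $L=0$ these are the diagrams $W$ of \cite{AMA,AFY2}, where the site $i$ is called the $i$th edge. A propagator $e=ij$ has support $V(e)=\{i,i+1,j,j+1\}$. The vectors $c_{e,i}$ and $c_{e,j}$ are the four nonzero entries in row $e$ of a $k\times n$ matrix $C(W)$, and the denominator in \eqref{eq Omega} is the polynomial $R(W)$ of \cite{AFY2}. Lemma~\ref{lem Hall} shows that our notion of admissibility agrees with theirs.

\subsection{Expansive motions and pseudo-triangulations}

Let $p_x$ be finitely many points in the plane, no three collinear. A {\bf motion} assigns a velocity $w_x\in\R^2$ to each point. Its {\bf strain} on a pair is
\[\eps_{xy}=(p_x-p_y)\cdot(w_x-w_y).\]
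The motions with all strains zero are the infinitesimal rigid motions. They form a space of dimension three, and we call them trivial. If $\sum\mu_x=0$ and $\sum\mu_xp_x=0$, then expanding the product shows that every motion satisfies
\begin{equation}\label{eq stress}
\sum_{x<y}\mu_x\mu_y\eps_{xy}=0.
\end{equation}

A straight-line graph is {\bf pointed} if every vertex has an angle greater than $\pi$ containing no edges. A {\bf pseudo-triangle} is a simple polygon with exactly three convex angles.

\begin{thm}\label{thm RSS}\cite[Lemma 2.1 and Theorem 3.1]{RSS}
A maximal pointed non-crossing graph on $r$ points has $2r-3$ edges and divides their convex hull into pseudo-triangles. There are constants $f_{xy}$ such that the inequalities $\eps_{xy}\geq f_{xy}$ define a simple polyhedron of dimension $2r-3$ in the space of motions modulo trivial motions. Sending a face to its set of tight inequalities is an order-reversing bijection onto the pointed non-crossing graphs. A face is bounded if its graph contains all edges of the convex hull.
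\end{thm}

In particular, the strains of a pointed non-crossing graph are linearly independent, and those of a maximal one vanish together only on trivial motions.

\section{The fibres of the amplituhedron}\label{sec fibres}

In this section we translate the inequalities of Definition~\ref{def amplituhedron} into statements about motions of a polygon.

\subsection{Projection from the reference twistor}

Projection from $Z_*$ sends a generic point $(Y,(\ell_\alpha))$ to a {\bf base point} $b=(\bar Y,(\bar\ell_\alpha))$. Here $\bar Y\in\Gr(k,k+3)$, and each $\bar\ell_\alpha$ is an oriented plane in $\R^{k+3}/\bar Y\cong\R^3$. Base points form a variety of dimension $3k+2L$. Let $\bar z_i\in\R^3$ be the image of $Z_i$, and let $\bar\ell_i$ be spanned by $\bar z_i,\bar z_{i+1}$. For each site $x$, let $a_x\in(\R^3)^*$ be the cross product of a positive basis of $\bar\ell_x$.

A plane $Y$ over $\bar Y$ is cut out by a linear function $\phi$ on $\R^{k+4}$ with $\phi(Z_*)=1$. This function supplies a fourth coordinate on $\R^{k+4}/Y$, and each $\ell_x$ is the graph of a linear function $\eta_x$ on $\bar\ell_x$. At a boundary site,
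\begin{equation}\label{eq heights}
\eta_i(\bar z_i)=h_i,\qquad\eta_i(\bar z_{i+1})=h_{i+1},
\end{equation}
where $h_i=\phi(Z_i)$. At a loop site $\eta_\alpha$ is arbitrary. Adding one linear function on $\R^3$ to $\phi$ and to every $\eta_\alpha$ does not change the point. The fibre $F_b$ is therefore an affine space of dimension $d$. Its space of directions $\vec F_b$ has the same description, with $\phi(Z_*)=0$.

Expanding a $4\times4$ determinant along the fourth coordinate gives
\begin{equation}\label{eq bracket}
\langle\ell_x\ell_y\rangle=\eta_x(a_x\times a_y)+\eta_y(a_y\times a_x).
\end{equation}
This is an affine function on $F_b$. We denote it by $\eps_{xy}$, and its linear part by $\dd\eps_{xy}$.

The word {\bf generic} will mean outside a proper algebraic subset of the base, which we enlarge finitely many times. To begin with we require the following.
\begin{itemize}
\item Any three of the $a_x$ are linearly independent, and no $a_\alpha$ vanishes on the image of $Z'$.
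\item If $\bar Y$ is the projection of a point of $\cA$, then it is the projection of a point of $\cA_0^\circ$.
\end{itemize}
The second condition is generic because $\cA_0^\circ$ is dense in $\cA$ and both are semialgebraic. For the first, the loop planes can be chosen freely, so we need only one $\bar Y$ that works for the boundary sites. Append $k$ rows to $\bar Z$ preserving positivity, and let $\bar Y$ be their span. The $\bar z_i$ are then the vertices of a strictly convex polygon in $\R\mathbb P^2$, and no three of its edge lines are concurrent. We write $\cB$ for the set of generic base points in the image of $\cA_L^\circ$.

Suppose that $\bar Y$ is the projection of a point of $\cA$. By \eqref{eq outer} we can choose coordinates on $\R^3$ in which $-Z'$ maps to $(0,0,1)$ and every $a_i$ has positive third coordinate. For any $Y\in\cA$ over $\bar Y$, these coordinates followed by $\phi$ are positively oriented, again by \eqref{eq outer}.

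Whenever $a_x$ has positive third coordinate, rescale it to $(p_x,1)$ with $p_x\in\R^2$. This changes the brackets by positive factors only. Let $\lambda(u)$ denote the first two coordinates of $u\in\R^3$. Then $\lambda$ identifies $\bar\ell_x$ with $\R^2$ and preserves orientation. Let $J$ be the counterclockwise quarter turn, and define $w_x$ by $\eta_x(u)=w_x\cdot J\lambda(u)$. Since $J\lambda(a_x\times a_y)=p_x-p_y$, equation \eqref{eq bracket} becomes
\[\eps_{xy}=(p_x-p_y)\cdot(w_x-w_y).\]
Thus {\em the brackets are strains}. Linear functions on $\R^3$ give the trivial motions. Since $a_{i-1}\times a_i$ is a nonzero multiple of $\bar z_i$, the motions with zero strain on consecutive sites are exactly those given by \eqref{eq heights} for an arbitrary $h\in\R^n$.

\subsection{The polygon and the polytope}

We now write $\Pi$ also for the closed polygon $p_1\cdots p_n$. Let $S_i\subset\R\mathbb P^1$ be the open arc of directions swept counterclockwise from the line $p_ip_{i-1}$ to the line $p_ip_{i+1}$. Put $\lambda_i=\lambda(\bar z_i)$. Then $\lambda_i$ is perpendicular to $p_{i-1}p_i$, and $\det(\lambda_i,\lambda_{i+1})>0$. The covector $(p,1)$ takes the values $(p-p_i)\cdot\lambda_i$ and $(p-p_i)\cdot\lambda_{i+1}$ on $\bar z_i$ and $\bar z_{i+1}$. Therefore
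\begin{equation}\label{eq sector}
(p,1)\text{ has opposite signs on }\bar z_i,\bar z_{i+1}\quad\Longleftrightarrow\quad\text{the direction of }p-p_i\text{ lies in }S_i.
\end{equation}
For $p$ on none of the edge lines of $\Pi$, let $N(p)$ be the number of $i$ for which this holds.

\begin{lem}\label{lem polygon}
Let $\bar Y$ be generic and the projection of a point of $\cA$. Then $\Pi$ is a simple clockwise polygon with exactly $k+3$ convex angles. We have $N(p)=k+3$ inside $\Pi$ and $N(p)=k+1$ outside.
\end{lem}

\begin{proof}
Choose $Y=CZ\in\cA_0^\circ$ over $\bar Y$. It gives a motion with zero strain on the edges of $\Pi$ and positive strain on all other pairs of vertices. Suppose two edges cross. Write the crossing point as a convex combination of the ends of each edge, and apply \eqref{eq stress} to the difference. The terms for the two edges vanish. The other four terms are nonpositive, and at least one is negative. This is impossible, so $\Pi$ is simple.

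The vector of values of $(p,1)$ on the $\bar z_i$ lies in $C^\perp$ and in the column span of $\bar Z$. By Theorem~\ref{thm GK}, $N(p)\in\{k+1,k+3\}$. For $p$ far away in a generic direction $u$, this vector has the same signs as $(u\cdot\lambda_i)_i$. That vector lies in the column span of the projection of $Z$ from $Z_*$ and $Z'$, so $N(p)=k+1$ there.

The arc $S_{i-1}$ ends where $S_i$ begins, at the direction of the line $p_{i-1}p_i$. Let $p$ cross this line. Outside the segment, the directions of $p-p_{i-1}$ and $p-p_i$ rotate in the same sense. One of them enters its arc as the other leaves, and $N$ is unchanged. Inside the segment they rotate in opposite senses, and $N$ is larger by two on the right of the directed edge $p_{i-1}p_i$. Hence $N=k+3$ inside $\Pi$, and $\Pi$ is clockwise.

Let $\theta_i$ be the interior angle at $p_i$. Since $\Pi$ is clockwise, $S_i$ has length $\theta_i$ if $\theta_i<\pi$, and length $\theta_i-\pi$ otherwise. The arcs cover each generic direction $k+1$ times, and $\sum\theta_i=(n-2)\pi$. So there are $n-k-3$ reflex angles.
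\end{proof}

\begin{prop}\label{prop fibre}
A generic base point $b$ lies in $\cB$ if and only if $\bar Y$ is the projection of a point of $\cA$, every $a_\alpha$ has positive third coordinate, and every $p_\alpha$ lies inside $\Pi$. In this case
\[P_b=\{v\in F_b\ |\ \eps_{xy}(v)\geq0\text{ for all }x,y\}\]
is a convex polytope of dimension $d$, and its interior is $\cA_L^\circ\cap F_b$.
\end{prop}

\begin{proof}
Fix a loop site $\alpha$ and write $\pm a_\alpha=(p,1)$ after positive rescaling. Suppose all $\eps_{\alpha i}$ are positive. The images of the $z_i$ modulo $\ell_\alpha$ then turn monotonically, in steps smaller than $\pi$, and $a_\alpha$ is a linear function on that quotient. So the total angle is $\pi N(p)$. By Lemma~\ref{lem polygon}, condition 2 of Definition~\ref{def amplituhedron} says that $p$ is inside $\Pi$.

Let $b\in\cB$, and choose a point of $\cA_L^\circ$ over it. Then $p$ is a convex combination $\sum\mu_ip_i$. The strain between $p$ and $p_i$ is $\pm\eps_{\alpha i}$, with the same sign as in $\pm a_\alpha$. Equation \eqref{eq stress} gives $\pm\sum\mu_i\eps_{\alpha i}=\sum_{i<j}\mu_i\mu_j\eps_{ij}\geq0$. So the sign is $+$.

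Conversely, suppose the three conditions hold. Start with a point of $\cA_0^\circ$ over $\bar Y$, and add the loop points one at a time. At a new point $p$ we need a velocity $w$ with $(p-p_x)\cdot(w-w_x)>0$ for all earlier $x$. If there is none, the theorem of the alternative gives a convex combination $p=\sum\mu_xp_x$ with $\sum\mu_x\,w_x\cdot(p-p_x)\geq0$. This sum equals $-\sum_{x<y}\mu_x\mu_y\eps_{xy}$. It is negative, because the support of $\mu$ has at least three elements and so contains a non-consecutive pair. Thus $b\in\cB$.

The set on which all non-consecutive $\eps_{xy}$ are positive is convex and nonempty, so it is the interior of $P_b$. On this set the condition $Y\in\cA$ is closed. It is also open, by Theorem~\ref{thm ELT}, and so it holds everywhere. Condition 2 holds by the first paragraph. Hence the interior of $P_b$ is $\cA_L^\circ\cap F_b$.

Finally, let $(\phi,(\eta_\alpha))\in\vec F_b$ be a recession direction of $P_b$. If $\phi$ does not vanish on $\bar Y$, then moving to infinity in this direction takes $Y$ to a plane containing $Z_*$. This plane lies in the compact set $\cA$, contradicting \eqref{eq outer}. So, after subtracting a trivial motion, $\Pi$ is at rest. Each $p_\alpha$ is interior to the convex hull of $\Pi$ and satisfies $(p_\alpha-p_i)\cdot w_\alpha\geq0$ for all $i$. This forces $w_\alpha=0$, so $P_b$ is bounded.
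\end{proof}

\begin{dfn}
Let $b\in\cB$. An {\bf inner graph} is a set $G$ of segments between non-consecutive points $p_x$, lying inside $\Pi$, such that $G\cup\Pi$ is pointed and non-crossing. The inner graphs form a simplicial complex $\cD(b)$. Its facets are called {\bf inner pseudo-triangulations}.
\end{dfn}

\begin{lem}\label{lem sphere}
The complex $\cD(b)$ is a sphere of dimension $d-1$. Each facet $G$ divides the interior of $\Pi$ into $k+L+1$ pseudo-triangles. A motion which fixes $\Pi$ and has zero strain on $G$ is zero.
\end{lem}

\begin{proof}
Extend $\Pi$ to a maximal pointed non-crossing graph, and let $R$ be its set of edges outside $\Pi$. Pointedness at $p_i$ is decided on the side of $\Pi$ where the angle is reflex. So the edges inside and outside $\Pi$ can be chosen independently. It follows that the pointed non-crossing graphs containing $\Pi\cup R$ are exactly the graphs $G\cup\Pi\cup R$ with $G\in\cD(b)$.

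Since $\Pi\cup R$ contains the convex hull edges, Theorem~\ref{thm RSS} shows that $\cD(b)$ is dual to the boundary of a simple polytope. Hence it is a sphere. If $G$ is a facet then $G\cup\Pi\cup R$ is maximal. Its faces are therefore pseudo-triangles, and the claim about motions follows.

A facet with $E$ edges has $E-L+1$ faces and $n+2E$ corners. Exactly $L+n-k-3$ of these corners are reflex. Counting convex corners gives $2E-L+k+3=3(E-L+1)$, so $E=d$.
\end{proof}

An inner pseudo-triangulation is thus a Wilson loop diagram, drawn with straight propagators.

\section{Positive parameters and pseudo-triangulations}\label{sec positive}

We next determine the base points over which a given diagram is drawn as an inner pseudo-triangulation. The answer is that its parameters must be positive.

\subsection{Parameters and base points}

Given a generic $b$ and nonzero numbers $t=(t_e)_{e\in G}$, define a parameter $\psi(b,t)$ by
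\[c_{e,x}=t_e\,a_x\times a_y\in\bar\ell_x\qquad\text{for }e=xy.\]
Here $\bar\ell_i$ is identified with $\R^2$ by the basis $\bar z_i,\bar z_{i+1}$, and $\bar\ell_\alpha$ by any positive basis. By \eqref{eq bracket}, the solution of the Feynman equations \eqref{eq Feynman} at $v\in F_b$ is $\psi(b,t)$ with
\begin{equation}\label{eq inversion}
t_e=-1/\eps_e(v).
\end{equation}

A {\bf flex} of a parameter consists of a vector $h\in\R^n$ and a linear function $\eta_\alpha$ on $\R^2$ for each loop site. Writing $\eta_i=(h_i,h_{i+1})$, we require
\[\eta_x(c_{e,x})+\eta_y(c_{e,y})=0\qquad\text{for each propagator }e=xy.\]
For $\psi(b,t)$ these equations say that $\eps_e=0$ for all $e\in G$. In particular, every linear function on $\R^3$ gives a flex of $\psi(b,t)$.

\begin{lem}\label{lem recover}
Suppose the $\dd\eps_e$, $e\in G$, form a basis of $\vec F_b^*$. Then a flex of $\psi(b,t)$ is determined by $h$. The vectors $h$ that occur form the orthogonal complement of a $k$-plane $C$, and $C\bar Z=\bar Y$.
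\end{lem}

\begin{proof}
The $d$ equations are independent, so the flexes form a space of dimension $n+2L-d=n-k$. Suppose a flex has $h=\bar Z\phi$ for a linear function $\phi$ on $\R^{k+3}$. It is then a direction in $\vec F_b$ killed by every $\dd\eps_e$, so it comes from a linear function on $\R^3$. Taking $\phi=0$ proves the first claim. In general we see that $\bar Z\phi\in C^\perp$ if and only if $\phi$ vanishes on $\bar Y$, which is the last claim.
\end{proof}

\begin{lem}\label{lem admissible}
A diagram $G$ is admissible if and only if the $\dd\eps_e$, $e\in G$, form a basis of $\vec F_b^*$ for generic $b$. In this case $G\cup\Pi$ is $2$-connected and $\psi$ is birational. Moreover, there is a top form $\omega_G$ on the base such that
\[\psi^*\Omega(G)=\omega_G\wedge\bigwedge_{e\in G}\dlog t_e,\]
and the integrand of $G$ is $\pm\,\omega_G\wedge\bigwedge_{e\in G}\dlog\eps_e$.
\end{lem}

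\begin{proof}
If the $\dd\eps_e$ are always dependent, the map \eqref{eq inversion} has vanishing Jacobian and the integrand is zero. Suppose they are generically a basis, so that this map is birational.

By Lemma~\ref{lem recover} we can recover $\bar Y$ from the flexes of $\psi(b,t)$. Each linear function $f$ on $\R^3$ gives the unique flex with $h_i=f(\bar z_i)$, and its value on $c_{e,x}$ is $f(t_ea_x\times a_y)$. This recovers the vectors $t_ea_x\times a_y$, and hence the planes $\bar\ell_\alpha$ with their orientations. So $\psi$ has a rational left inverse. Its source and target both have dimension $4(k+L)$, so it is birational, and the integrand is nonzero. The two formulas follow from the scaling invariance of $\Omega(G)$ and \eqref{eq inversion}.

Suppose a nonempty set of loop sites meets the rest of the graph in at most one site $x$. Put $\eta_\alpha=a_x$ on this set and $\eta=0$ elsewhere, choosing any $x$ outside the set if it meets nothing. This is a nonzero flex with $h=0$, contrary to Lemma~\ref{lem recover}. So $G\cup\Pi$ is $2$-connected.
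\end{proof}

From now on, genericity of $b$ includes that the $\dd\eps_e$ form a basis, and that $\psi$ is a local isomorphism, for every admissible $G$.

\subsection{Counting zeros}

Let $G\cup\Pi$ be $2$-connected. Its faces are then bounded by cycles, and there are $k+L+1$ of them.

\begin{dfn}
A parameter is {\bf ordered} if, at each site, the lines $\R c_{e,x}$ are distinct and occur counterclockwise around $\R\mathbb P^1$ in the order of the edges. For a face $F$ put
\[s_F=g_F\,(-1)^{\#\{\text{propagators of }F\}}\prod_{\text{corners }(e,e')\text{ of }F}\sgn\det(c_{e,x},c_{e',x}),\]
where $g_F=(-1)^{k-1}$ if $F$ contains the edge between the sites $n$ and $1$, and $g_F=1$ otherwise. An ordered parameter is {\bf positive} if $s_F=-1$ for every face.
\end{dfn}

Negating both ends of a propagator preserves positivity. Let $D_G$ be the set of positive parameters modulo these negations.

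\begin{lem}\label{lem domain}
We have $D_G\cong\prod_x\Gr_{>0}(2,\deg x)$, and $\Omega(G)$ is its canonical form.
\end{lem}

\begin{proof}
Choose a first edge at each loop site. An ordered parameter is then a point of the product together with a sign for each end of a propagator, modulo changing all the signs at a loop site. The $s_F$ depend only on the product of the two signs on each propagator. Changing that product changes $s_F$ for the two adjacent faces.

Each loop site contributes $-1$ to $\prod_Fs_F$, and each boundary site contributes $+1$. Hence $\prod_Fs_F=(-1)^{k-1+L}$, which is $-1$ raised to the number of faces. The faces are connected to one another across propagators, so we can make every $s_F$ equal to $-1$. Two solutions differ on a set of propagators that meets every face an even number of times. Such a set is the cut around a set of loop sites. So the solution is unique up to the permitted sign changes, and these preserve $\Omega(G)$ up to sign.
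\end{proof}

For an ordered parameter, each corner $(e,e')$ at $x$ determines an {\bf arc} of $\R\mathbb P^1$, running counterclockwise from $\R c_{e,x}$ to $\R c_{e',x}$. Call a flex {\bf regular} if it is nonzero on every $c_{e,x}$, including those of the edges of $\Pi$. Each $\eta_x$ then vanishes at one point of $\R\mathbb P^1$. If that point lies in the arc of a corner of $F$, we call it a {\bf zero in $F$}.

\begin{lem}\label{lem zeros}
A regular flex of an ordered parameter has $L+N(h)$ zeros in faces. The number of zeros in $F$ is odd if and only if $s_F=-1$. If the parameter is positive, then $N(h)\geq k+1$, with equality if and only if each face has exactly one zero.
\end{lem}

\begin{proof}
The arcs at a loop site partition $\R\mathbb P^1$, so that site contributes one zero. The arcs at the boundary site $i$ partition the arc from $(1,0)$ to $(0,1)$. That site contributes one zero if $h_ih_{i+1}<0$, and none otherwise.

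A corner contains a zero exactly when $\eta_x(c_{e,x})\,\eta_x(c_{e',x})\det(c_{e,x},c_{e',x})<0$. Multiply these quantities around $F$. The values at the two ends of a propagator are opposite. Those at the two ends of an edge of $\Pi$ are equal, apart from the factor $(-1)^{k-1}$ between $n$ and $1$. So the product has sign $s_F$. The last claim follows because there are $k+L+1$ faces.
\end{proof}

If $\psi(b,t)$ is positive, its regular flexes are dense among all its flexes, since a generic linear function on $\R^3$ is regular. Lemma~\ref{lem zeros} and Theorem~\ref{thm GK} therefore give the following.

\begin{cor}\label{cor TNN}
Suppose $\psi(b,t)$ is positive, and the vectors $h$ of its flexes form the orthogonal complement of a $k$-plane $C$. Then $C\in\Gr_{\geq0}(k,n)$.
\end{cor}

\subsection{Drawing a diagram}

When the points $p_x$ are defined, $\lambda(a_x\times a_y)$ is perpendicular to the segment $p_xp_y$. After a quarter turn we may therefore regard the arcs of $\psi(b,t)$ as arcs of directions in the plane. The flex $(p,1)$ has its zero at $x$ in the direction of $p-p_x$. A translation has its zero in the same direction at every site.

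\begin{prop}\label{prop ppt to positive}
Let $b\in\cB$ and let $G$ be an inner pseudo-triangulation. Then $\psi(b,t)$ is positive for all $t$, and the $\dd\eps_e$, $e\in G$, form a basis of $\vec F_b^*$. In particular $G$ is admissible.
\end{prop}

\begin{proof}
Assign the length $\theta$ to a convex corner of angle $\theta$, and the length $\theta-\pi$ to a reflex one. By pointedness, these lengths add up to $\pi$ at a loop site and to the length of $S_i$ at the boundary site $i$. So $\psi(b,t)$ is ordered, and these are the lengths of its arcs.

In a pseudo-triangle with $m$ sides the lengths add up to $(m-2)\pi-(m-3)\pi=\pi$. The arcs of a face are placed end to end, so a generic translation has exactly one zero in each face. By Lemma~\ref{lem zeros} the parameter is positive.

The strains of $G\cup\Pi$ are independent, so the flexes form a space of dimension $n-k$. By Lemma~\ref{lem sphere} they are determined by $h$. Thus the vectors $h$ form $C^\perp$ for a $k$-plane $C$, and $C$ is nonnegative by Corollary~\ref{cor TNN}. Linear functions on $\R^3$ are flexes, so $C\bar Z\subseteq\bar Y$. Since $\bar Z$ is positive, $C\bar Z$ has rank $k$, and equality holds.

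Now let $(\phi,(\eta_\alpha))\in\vec F_b$ be killed by every $\dd\eps_e$. It is a flex, so $\phi$ vanishes on $C\bar Z=\bar Y$. After subtracting a linear function on $\R^3$ we have $h=0$, and then the flex is zero.
\end{proof}

\begin{prop}\label{prop positive to ppt}
Let $G$ be admissible, let $b$ be generic, and suppose $\psi(b,t)$ is positive. Then $b\in\cB$, and drawing $G$ on the points $p_x$ gives an inner pseudo-triangulation isotopic to $G$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem recover} and Corollary~\ref{cor TNN}, $\bar Y=C\bar Z$ with $C$ nonnegative. So Lemma~\ref{lem polygon} applies to $\Pi$. We proceed in three steps.

\textbf{Step 1}: {\em Every $a_\alpha$ has positive third coordinate.} Choose $\xi\in\R^3$ close to $(0,0,1)$ and not in the span of the vectors $a_x\times a_y$ of any two edges. Let $f$ rotate through a half turn among the linear functions vanishing at $\xi$. These functions correspond to points far outside $\Pi$, so $N=k+1$ whenever $f$ is regular. By Lemma~\ref{lem zeros}, each face then has exactly one zero.

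As $f$ rotates, the zero at $x$ moves around $\R\mathbb P^1$ in a sense given by the sign of $a_x(\xi)$. For a propagator $e=xy$, the zeros at $x$ and $y$ pass through $e$ at the same moment, and no other edge is passed at that moment. The face following $e$ at $x$ is the face preceding $e$ at $y$. If $a_x(\xi)$ and $a_y(\xi)$ had opposite signs, both zeros would enter the same face, which is impossible. Every loop site is joined to a boundary site by a path of propagators, so all the $a_x(\xi)$ are positive.

\textbf{Step 2}: {\em The drawing is pointed and has the prescribed order at each site.} For a corner $(e,e')$, let $\varphi$ be the length of its arc. Let $\theta$ be the counterclockwise angle from the segment $e$ to the segment $e'$. Then $\theta=\varphi$ or $\theta=\varphi+\pi$, and we call the corner convex or reflex accordingly.

At a loop site the $\varphi$ add up to $\pi$ and the $\theta$ to a multiple of $2\pi$. So there is at least one reflex corner. At the boundary site $i$ the $\varphi$ add up to the length of $S_i$, and the $\theta$ add up to $\theta_i$ modulo $2\pi$. So there is a reflex corner whenever $\theta_i>\pi$. Of the $n+2d$ corners, at least $L+n-k-3$ are therefore reflex, and at most $3(k+L+1)$ are convex.

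A generic translation has $N=k+1$, and so it has one zero in each face. Hence the $\varphi$ in each face add up to $\pi$. Walking around the face, our direction turns by $\varphi$ at a reflex corner and by $\varphi-\pi$ at a convex one. The total is a multiple of $2\pi$, so the number of convex corners is odd. If there were only one, all steps of the walk would point into one open half-plane, and the walk could not close. So each face has at least three convex corners.

Both estimates must therefore be equalities. There is exactly one reflex corner at each loop site and at each reflex vertex of $\Pi$, and there are no others. The angles $\theta$ add up to $2\pi$ at a loop site and to $\theta_i$ at $p_i$. This proves the claim, and shows that propagators leave each $p_i$ towards the inside of $\Pi$.

\textbf{Step 3}: {\em No two edges cross.} Suppose $e$ and $e'$ cross. Choose a generic $p$ close to the crossing point, on the inner side of whichever of them belongs to $\Pi$. Consider the flex $(p,1)$.

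At one end of $e$ its zero is just counterclockwise from $e$, and at the other end it is just clockwise from $e$. These two zeros lie in the same face. The same holds for $e'$, and the four ends are distinct. Since every face has an odd number of zeros, there are at least $(k+L+1)+4$ zeros in all. But their number is $L+N(p)\leq L+k+3$, a contradiction.

So the drawing is an inner graph with $d$ edges and the embedding of $G$, and all the loop points are inside $\Pi$. By Proposition~\ref{prop fibre}, $b\in\cB$. By Lemma~\ref{lem sphere}, the drawing is a facet of $\cD(b)$.
\end{proof}

\section{The tiling}\label{sec tiling}

\subsection{Triangulating the polar of a fibre}

Fix $b\in\cB$. For $v\in P_b$, let $T(v)$ be the set of non-consecutive pairs $e$ with $\eps_e(v)=0$. The next lemma shows that segments outside the polygon play no role.

\begin{lem}\label{lem tight}
If $G\subseteq T(v)$ and $G\cup\Pi$ is pointed and non-crossing, then $G$ is an inner graph.
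\end{lem}

\begin{proof}
A segment ending at a loop point lies inside $\Pi$, since it does not cross $\Pi$. So consider $e=ij$ with both ends on the boundary. By Proposition~\ref{prop fibre} and compactness, the plane $Y$ of $v$ is $CZ$ for some nonnegative $C$.

By \eqref{eq CB}, every basis of $C$ meets $V(e)$. Hence $C$ contains a nonzero vector $c$ supported on $V(e)$. This vector is a linear relation among $\bar z_i,\bar z_{i+1},\bar z_j,\bar z_{j+1}$. By genericity it is unique up to scale and has four nonzero entries. The columns of $C$ outside $V(e)$ therefore have rank $k-1$. Choose a basis $I$ for them. Then $c_m$ is proportional to $\det(C_I,C_m)$ for $m\in V(e)$, and nonnegativity shows that $c_i$ and $c_{i+1}$ have the same sign.

Applying $a_j$ to the relation gives $c_ia_j(\bar z_i)+c_{i+1}a_j(\bar z_{i+1})=0$. By \eqref{eq sector}, the direction of $e$ lies in $S_i$. If $\theta_i>\pi$, both rays in this direction point into $\Pi$. If $\theta_i<\pi$, one ray points into $\Pi$, and the other would violate pointedness at $p_i$. In either case $e$ starts inside $\Pi$, and it stays there.
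\end{proof}

\begin{thm}\label{thm triangulation}
Let $b\in\cB$. Every affine function on $F_b$ which is nonnegative on $P_b$ has a unique expression
\[\mu_0+\sum_{e\in G}\mu_e\eps_e,\qquad G\in\cD(b),\quad\mu_0\geq0,\quad\mu_e>0.\]
For each facet $G$ of $\cD(b)$, the common zero of the $\eps_e$, $e\in G$, is a vertex of $P_b$. Every vertex arises in this way.
\end{thm}

\begin{proof}
Let $M$ be the space of motions with zero strain on $\Pi$, modulo trivial motions. Each point of $F_b$ defines an element of $M$. Consider the face of the polyhedron in Theorem~\ref{thm RSS} corresponding to $\Pi$. Every strain is bounded below on this face, so its normal fan gives the following statement.
\begin{itemize}
\item[($*$)] On $M$, every nonnegative combination of strains equals a unique positive combination of the strains of a set $G$ of non-consecutive pairs with $G\cup\Pi$ pointed and non-crossing.
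\end{itemize}

Fix $v\in P_b$. If the original combination is supported on $T(v)$, then evaluating at $v$ shows that $G\subseteq T(v)$. By Lemma~\ref{lem tight}, $G$ is an inner graph. So the cone in $M^*$ generated by $T(v)$ is triangulated by the inner graphs contained in $T(v)$. One of these graphs spans the same linear space as the whole cone. It extends to a facet of $\cD(b)$, so by Proposition~\ref{prop ppt to positive} the map $\eps\mapsto\dd\eps$ is injective on this space.

Now let $\cS\subseteq\cD(b)$ consist of the inner graphs contained in some $T(v)$. We claim that every $\xi\in\vec F_b^*$ is uniquely of the form $\sum_{e\in G}\mu_e\,\dd\eps_e$ with $G\in\cS$ and all $\mu_e>0$.

Let $v$ minimize $\xi$ on $P_b$. By linear programming duality, $\xi$ is a nonnegative combination of the $\dd\eps_e$ with $e\in T(v)$. The previous paragraph then gives exactly one expression with $G\subseteq T(v)$. In any expression with $G\in\cS$, the function $\sum\mu_e\eps_e$ has minimum zero on $P_b$ and linear part $\xi$. It therefore vanishes at $v$, which forces $G\subseteq T(v)$. This proves the claim.

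It follows that $\cS$ is homeomorphic to the unit sphere in $\vec F_b^*$, which has dimension $d-1$. By Lemma~\ref{lem sphere}, $\cS$ is a subcomplex of a sphere of the same dimension. Invariance of domain gives $\cS=\cD(b)$.

Applying the claim to the linear part of an affine function gives the first statement, with $\mu_0$ the minimum of the function on $P_b$. A facet of $\cS$ consists of $d$ independent inequalities that are tight at one point of $P_b$, so that point is a vertex. The normal cone of any vertex has dimension $d$, so it contains the cone of a facet.
\end{proof}

\begin{eg}
For $k=1$ and $L=0$, the polygon has four convex angles and two inner pseudo-triangulations. The fibre is the segment in which a line through $Z_*$ meets the cyclic polytope $\cA$. The two diagrams are the facets through which the line enters and leaves.

For $k=0$ and $L=1$, the polygon is a pseudo-triangle. The loop point can be joined to exactly three of its vertices in an inner graph, and any two of these segments form a facet. The fibre is a triangle, with one diagram at each vertex.
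\end{eg}

\subsection{The fibrewise dual amplituhedron}

The polar polytope $P_b^\vee$ is the set of nonzero affine functions that are nonnegative on $P_b$, modulo positive scaling. The constant function $1=\phi(Z_*)$ is an interior point of it. In this sense the reference twistor lies inside every polar polytope.

\begin{dfn}
The {\bf fibrewise dual amplituhedron} is $\cA_L^\vee=\{(b,f)\ |\ b\in\cB,\ f\in P_b^\vee\}$. The {\bf tile} $T_G$ of a diagram $G$ consists of the points
\[\Big(b,\ 1+\sum_{e\in G}\mu_e\eps_e\Big),\qquad\text{all }\mu_e>0,\]
for which the drawing of $G$ over $b$ is an inner pseudo-triangulation isotopic to $G$.
\end{dfn}

We can now state the main theorem.

\begin{thm}\label{thm tiling}
Let $Z$ be positive and let $Z_*$ be a positive reference twistor. For all $n$, $k$ and $L$ the following hold.
\begin{enumerate}
\item The tile $T_G$ is nonempty if and only if $G$ is admissible.
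\item The tiles are pairwise disjoint, and their union is dense in $\cA_L^\vee$.
\item For admissible $G$, the map
\[\psi(b,t)\ \longmapsto\ \Big(b,\ 1+\sum_{e\in G}|t_e|\,\eps_e\Big)\]
is a diffeomorphism from a dense open subset of $D_G\cong\prod_x\Gr_{>0}(2,\deg x)$ onto $T_G$. It carries the canonical form $\Omega(G)$ to $\pm\,\omega_G\wedge\bigwedge_e\dlog\mu_e$. Substituting $\mu_e=1/\eps_e$ in this form gives the integrand of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
If $T_G$ is nonempty then $G$ is admissible, by Proposition~\ref{prop ppt to positive}. Suppose $G$ is admissible. By Lemma~\ref{lem domain} the positive parameters form a nonempty open set. By Lemma~\ref{lem admissible}, those of the form $\psi(b,t)$ with $b$ generic are dense and open in it.

Propositions~\ref{prop ppt to positive} and \ref{prop positive to ppt} show that $\psi(b,t)$ is positive exactly when $b\in\cB$ and $G$ is drawn over $b$ as an inner pseudo-triangulation. Negating both ends of $e$ replaces $t_e$ by $-t_e$. So the map in (3) is a diffeomorphism onto $T_G$, and the claims about forms follow from Lemma~\ref{lem admissible}. This proves (1) and (3).

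By Theorem~\ref{thm triangulation}, the simplices with vertices $1$ and $(\eps_e)_{e\in G}$, for $G$ a facet of $\cD(b)$, triangulate $P_b^\vee$. Their interiors are exactly the fibres of the tiles over $b$. This proves (2).
\end{proof}

The factor $\bigwedge\dlog\eps_e$ of the integrand also has a direct meaning. Fix an interior point $v$ of $P_b$, and normalize the elements of $P_b^\vee$ by $f(v)=1$. The simplex of $G$ then has volume
\[\frac{|\det(\dd\eps_e)_{e\in G}|}{d!\,\prod_{e\in G}\eps_e(v)}.\]
The canonical function of a polytope is $d!$ times the volume of its polar \cite[Section 7.4]{ABL}, so we obtain the following.

\begin{cor}
For $b\in\cB$, the canonical form of $P_b$ is the sum of the forms $\bigwedge_{e\in G}\dlog\eps_e$ over the inner pseudo-triangulations $G$, each oriented to be positive inside $P_b$.
\end{cor}

\begin{rmk}
There is no conflict with \cite{HS}. The regions considered there lie in the same space as the amplituhedron, where the scale of a propagator is $-1/\eps_e$. In a fibre they are simplicial cones bounded by the hyperplanes $\eps_e=0$. Theorem~\ref{thm tiling} uses the same parameters and the same forms, but places them in the cones {\em spanned} by the $\eps_e$, and it is these cones that fit together.
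\end{rmk}

\subsection{The positroid cells of tree level diagrams}

For the rest of the paper $L=0$. The base $\cB$ is then the generic part of the $m=3$ amplituhedron $\{C\bar Z\ |\ C\in\Gr_{\geq0}(k,n)\}$. We have $\vec F_b^*=\bar Y$. For a propagator $e$ we have $\eps_e=\sum_mc_mh_m$, where $c$ is the cofactor relation among the four vectors $\bar z_m$, $m\in V(e)$. Thus $\dd\eps_e=c\bar Z$.

For a set $Q$ of propagators, let $V(Q)$ be the union of their supports. The next lemma recovers the definition of admissibility used in \cite{AMA,AFY2}.

\begin{lem}\label{lem Hall}
A tree level diagram $W$ is admissible if and only if $|V(Q)|\geq|Q|+3$ for every nonempty set $Q$ of its propagators.
\end{lem}

\begin{proof}
Suppose $W$ is admissible. The cofactor relations of $Q$ are independent relations among the vectors $\bar z_m$, $m\in V(Q)$, and these vectors span $\R^3$. This gives the inequality.

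Conversely, assume the inequalities and fix $e\in W$. If $e\notin Q$ then $|V(Q)\setminus V(e)|\geq|Q|$. By Hall's theorem, the other rows of $C(W)$ can be matched to distinct columns outside $V(e)$. Consider the determinant formed by these $k-1$ rows of $C(W)\bar Z$ and the four vectors $\bar Z_m$, $m\in V(e)$. Specializing to the matching turns it into a maximal minor of $\bar Z$, so it is a nonzero polynomial.

Choose nonzero entries for $C(W)$ that make all $k$ such determinants nonzero. Then $\bar Y=C(W)\bar Z$ has dimension $k$, and the $\bar z_m$, $m\in V(e)$, span $\R^3$ for each $e$. So each cofactor relation is a nonzero multiple of the corresponding row of $C(W)$. The $\dd\eps_e$ therefore form a basis of this $\bar Y$, and hence of a generic one. Now apply Lemma~\ref{lem admissible}.
\end{proof}

For admissible $W$, the cell $\Sigma(W)$ consists of the points of $\Gr_{\geq0}(k,n)$ that have the same matroid as a generic matrix $C(W)$ \cite{AMA}.

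\begin{thm}\label{thm tree}
For generic $b\in\cB$, the vertices of $P_b$ are exactly the points $CZ\in F_b$ with $C\in\Sigma(W)$ for an admissible diagram $W$. Inner pseudo-triangulations with the same vertex have the same cell. Consequently $\cA$ is the closure of the union of the convex hulls, taken in each generic fibre, of the images of the cells $\Sigma(W)$.
\end{thm}

\begin{proof}
Let $C\in\Sigma(W)$ with $CZ\in F_b$. Every basis of $C$ meets $V(e)$ for each $e\in W$. By \eqref{eq CB}, $CZ$ lies in $P_b$ and satisfies the $k$ independent equations $\eps_e=0$. So it is a vertex.

Conversely, let $v$ be a vertex. Theorem~\ref{thm triangulation} gives an inner pseudo-triangulation $W\subseteq T(v)$. Let $C$ be the span of its cofactor relations. Then $C$ is nonnegative, by Proposition~\ref{prop ppt to positive} and Corollary~\ref{cor TNN}. Since $\psi$ is birational and $b$ is generic, $C$ has the matroid of a generic matrix $C(W)$, so $C\in\Sigma(W)$. We have $C\bar Z=\bar Y$, and $\phi$ vanishes on $CZ$ because $\eps_e(v)=0$ for $e\in W$. Hence $v=CZ$.

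By the proof of Theorem~\ref{thm triangulation}, $C$ is also the span of the relations of all pairs in $T(v)$, so it depends only on $v$. The last statement follows from Proposition~\ref{prop fibre}, since the generic fibres of $\cA_0^\circ$ are dense in $\cA$.
\end{proof}

The cells of \cite{AMA,AFY2} thus have dimension $3k$ because they are sections of a fibration with $k$-dimensional fibres, namely the sections traced out by the vertices. Several diagrams share a cell when a vertex is not simple, and they then triangulate its normal cone.

\end{document}
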